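\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\db}{\overline\partial}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Finiteness of $L^2$-$\db$-cohomology in bidegree $(p,1)$]
{A short proof of the \O vrelid--Vassiliadou theorem for $\db$ on singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\O vrelid and Vassiliadou showed that the regular part of any irreducible projective variety, with the Fubini--Study metric, has finite dimensional $L^2$-$\db$-cohomology in bidegree $(p,1)$. We deduce this from the Hodge theorem on a desingularization of the Nash blow-up, by one pointwise comparison of norms.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the equation $\db u=f$ on an irreducible projective variety $X\subset\CP^N$ of dimension $n\ge1$. Nothing is assumed about the singularities. Put $M:=\Reg X$, and let $\omega$ be the restriction to $M$ of the Fubini--Study metric $\omega_{FS}$. We write $L^2_{p,q}(M)$ for the space of $(p,q)$-forms that are square-integrable with respect to $\omega$, and $Z^{p,q}_{(2)}(M)$ for its subspace of $\db$-closed forms. The operator $\db$ is always taken in the sense of distributions, and $p\in\{0,\dots,n\}$ is fixed. Our purpose is to give a short proof of the main theorem of \cite{OV1}:

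\begin{theorem}[\O vrelid--Vassiliadou]\label{main}
The space $Z^{p,1}_{(2)}(M)$ contains a closed subspace $\mathcal H$ of finite codimension such that each $f\in\mathcal H$ equals $\db u$ on $M$ for some $u\in L^2_{p,0}(M)$.
\end{theorem}

\noindent The proof also bounds the codimension by the dimension of a Dolbeault group of a compact manifold, and it gives $u$ as the value at $f$ of a compact linear operator.

\medskip
\noindent For $p=n$ the theorem goes back to Pardon and Stern \cite{PS1}, who identified all the $(n,q)$-groups with those of a desingularization. Ruppenthal \cite{R1} extended their result to compact Hermitian spaces, and to coefficients in line bundles that are semi-positive locally over the base. More is known when the singularities are isolated; see \cite{PS2,OV2,R2}. The only earlier proof we know for arbitrary $p$ and arbitrary singularities is that of \cite{OV1}. There the equation is solved with weights on finitely many Riemann domains, obtained by projecting affine pieces of $X$. The solutions are estimated by \L ojasiewicz inequalities. Their differences are then placed, with the help of a desingularization, in the finite dimensional space of sections of a coherent sheaf.

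\medskip
\noindent Of these tools we keep only desingularization and finiteness on a compact space, and we need the latter only for a vector bundle on a manifold. The argument runs as follows. The tangent bundle of $M$, \emph{together with its metric}, extends to a smooth compactification $Y$ of $M$. Therefore $(p,q)$-forms on $M$ can be read as $(n,q)$-forms with values in a Hermitian bundle $F$ defined on all of $Y$. Now keep the metric of $F$, but replace $\omega$ by a larger metric that is smooth and non-degenerate on $Y$. The $L^2$ norm of an $(n,1)$-form can only decrease, and that of an $(n,0)$-form does not change. So the datum passes to $Y$, and any solution found on $Y$ comes back.

\medskip
\noindent The separate ingredients are known. The extension of the tangent bundle is the Nash bundle. The Nash blow-up was used to study $L^2$ forms by Youssin \cite{Y} and by Pardon and Stern \cite{PS2}, whose preprint records that the induced metric is non-degenerate on this bundle. Rewriting $(p,q)$-forms as bundle-valued $(n,q)$-forms is a standard device on manifolds. The monotonicity of the norm of $(n,q)$-forms and the removability lemma below can be found in Demailly \cite[\S3 and Lemme 6.9]{D1}, and they are the usual means of moving $(n,q)$-forms to a desingularization \cite{PS1,R1}. Closest to our analytic step is Bei \cite[Theorem 0.1]{B}, who compares a degenerate metric with a smooth one to obtain compactness for $\db$ on bundle-valued $(n,0)$-forms. What we add is the choice of the coefficients $F$, built from the Nash bundle, and the observation that for $q=1$ this choice proves the theorem for every $p$, whatever the curvature of $F$.

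\medskip
\noindent The same argument gives the weighted theorem for affine varieties in \cite[Theorem 1.2]{OV1}. The weight need not be strictly plurisubharmonic, as it is there. The subscript $E$ refers to the Euclidean metric.

\begin{theorem}\label{affine}
Let $M$ be the regular part of an irreducible $n$-dimensional algebraic subvariety of $\mathbb C^N$. Let $\psi\not\equiv-\infty$ be plurisubharmonic on $M$, with $\psi\le A\log(1+\|z\|^2)+B$ for some $A,B\ge0$. Denote by $Z^{p,1}_\psi$ the space of $\db$-closed $(p,1)$-forms $f$ on $M$ with $\int_M|f|_E^2e^{-\psi}dV_E<\infty$. Then there are a constant $C$ and a closed subspace $\mathcal H\subset Z^{p,1}_\psi$ of finite codimension such that each $f\in\mathcal H$ equals $\db u$ for a locally square-integrable $(p,0)$-form $u$ on $M$ with
\[
\int_M|u|_E^2\,(1+\|z\|^2)^{-2}e^{-\psi}\,dV_E\le C\int_M|f|_E^2\,e^{-\psi}\,dV_E .
\]
\end{theorem}

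\noindent Section 2 constructs $Y$, Section 3 compares the norms, and Section 4 completes the proof of Theorem \ref{main}. These sections quote only Hironaka's theorem and the Hodge theorem. Section 5, which is not needed for the main result, proves Theorem \ref{affine}.

\section{Extending the tangent bundle}

\noindent We use desingularization in the following form.

\medskip
\noindent\textbf{Hironaka's theorem} \cite{Hi}. \emph{Let $U$ be a non-empty, smooth, Zariski open subset of an irreducible complex projective variety $V$. There are a connected projective manifold $Y$ and a morphism $\mu:Y\to V$ such that $\mu^{-1}(U)\to U$ is an isomorphism and $Y\setminus\mu^{-1}(U)$ is a (possibly empty) divisor with normal crossings.}

\medskip
\noindent All tangent bundles below are holomorphic tangent bundles.

\begin{lemma}\label{nash}
There is a compact complex manifold $Y$, containing $M$ as the complement of a divisor $D$ with normal crossings, such that:

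\smallskip
\noindent i) the inclusion $M\subset\CP^N$ extends to a holomorphic map $\pi:Y\to\CP^N$;

\smallskip
\noindent ii) $(TM,\omega)$ is the restriction of a holomorphic vector bundle $T$ on $Y$ with a smooth, positive definite Hermitian metric.
\end{lemma}

\begin{proof}
Let $G$ be the projective manifold of pairs $(x,P)$, where $x\in\CP^N$ and $P$ is an $n$-dimensional subspace of $T_x\CP^N$. Let $S\to G$ be the tautological bundle, whose fibre at $(x,P)$ is $P$. Restricting $\omega_{FS}$ to each $P$ gives a smooth, positive definite metric on $S$.

The map $x\mapsto(x,T_xM)$ is an algebraic section of $G\to\CP^N$ over $M$. Its image $U$ is thus a locally closed subvariety of $G$ isomorphic to $M$, and $S|_U=(TM,\omega)$. Apply Hironaka's theorem to $U$ and its Zariski closure $V\subset G$, which is the Nash blow-up of $X$. Take $T:=\mu^*S$, and let $\pi$ be $\mu$ followed by $G\to\CP^N$.
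\end{proof}

\noindent\textbf{Remark:} In general $T$ is not $TY$. At a cusp $\pi(t)=(t^2,t^3)$ the metric $\omega$ is comparable to $|t|^2|dt|^2$. It degenerates on $TY$, but not on $T$, which is generated by $t^{-1}\partial/\partial t$.

\section{Comparing the norms on $M$ and on $Y$}

\noindent Consider the holomorphic vector bundle
\[
F:=\Lambda^nT\otimes\Lambda^pT^*
\]
on $Y$. \emph{It will always carry the metric induced by that of $T$.} Over $M$ the line bundle $\Lambda^nT$ is dual to the canonical bundle $K_M$, so there is a canonical holomorphic isomorphism $\Lambda^pT^*M\cong K_M\otimes F|_M$. It gives a bijection $f\mapsto\tilde f$ from $(p,q)$-forms on $M$ to $F$-valued $(n,q)$-forms on $M$. In local holomorphic coordinates $w$ on $M$, with sums over increasing multi-indices,
\[
f=\sum_{I,J}f_{IJ}\,d\bar w_J\wedge dw_I
\quad\longmapsto\quad
\tilde f=\sum_{I,J}f_{IJ}\,(d\bar w_J\wedge dw)\otimes e_I ,
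\]
where $dw:=dw_1\wedge\dots\wedge dw_n$ and
$e_I:=(\partial/\partial w_1\wedge\dots\wedge\partial/\partial w_n)\otimes dw_I$.
The $e_I$ form a holomorphic frame of $F$, so the bijection commutes with $\db$.

\begin{lemma}\label{norms}
Let $\sigma$ be a Hermitian metric on $Y$, and let $\kappa$ be a positive function on $M$ with $\omega\le\kappa\sigma$. For every $(p,0)$-form $u$ and every $(p,1)$-form $f$ we have, pointwise on $M$,
\begin{align}
|\tilde u|^2_\sigma\,dV_\sigma&=|u|^2_\omega\,dV_\omega,\label{zero}\\
|\tilde f|^2_\sigma\,dV_\sigma&\le\kappa\,|f|^2_\omega\,dV_\omega.\label{one}
\end{align}
\end{lemma}

\begin{proof}
Fix $x\in M$. Choose coordinates such that at $x$ the vectors $\partial/\partial w_j$ are orthonormal for $\omega$ and orthogonal for $\sigma$. Put $\lambda_j:=|\partial/\partial w_j|^2_\sigma$, so that $\lambda_j^{-1}\le\kappa(x)$. At $x$ the $e_I$ are orthonormal, and
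\[
dV_\sigma=\lambda_1\cdots\lambda_n\,dV_\omega,\qquad
|dw|^2_\sigma=(\lambda_1\cdots\lambda_n)^{-1},\qquad
|d\bar w_j|^2_\sigma=\lambda_j^{-1}.
\]
The first two factors cancel. Hence
\[
|\tilde u|^2_\sigma\,dV_\sigma=\sum_I|u_I|^2\,dV_\omega,\qquad
|\tilde f|^2_\sigma\,dV_\sigma=\sum_{I,j}\lambda_j^{-1}|f_{Ij}|^2\,dV_\omega .\qedhere
\]
\end{proof}

\section{Solving $\db u=f$}

\subsection{Crossing the divisor}
Since $D$ has measure zero, a measurable form on $M$ may be regarded as one on $Y$. For completeness we prove the following standard fact.

\begin{lemma}\label{remove}
Let $g$ and $h$ be locally square-integrable forms on $Y$ with values in a holomorphic vector bundle. If $\db g=h$ on $Y\setminus D$, then $\db g=h$ on $Y$.
\end{lemma}

\begin{proof}
We work in a small coordinate polydisc on which the bundle is trivial, $g$ and $h$ are square-integrable, and $D\subset\{w_1\cdots w_n=0\}$. Let $\chi:\mathbb C\to[0,1]$ be smooth, equal to $0$ near the origin and to $1$ outside the unit disc. Put $\chi_\varepsilon:=\prod_j\chi(w_j/\varepsilon)$. This function vanishes near $D$, so
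\[
\db(\chi_\varepsilon g)=\chi_\varepsilon h+\db\chi_\varepsilon\wedge g
\]
on the whole polydisc. The form $\db\chi_\varepsilon$ is $O(1/\varepsilon)$ and is supported in the set $A_\varepsilon:=\{\min_j|w_j|\le\varepsilon\}$, which has volume $O(\varepsilon^2)$. By the Cauchy--Schwarz inequality,
$\|\db\chi_\varepsilon\wedge g\|_{L^1}\le C\|g\|_{L^2(A_\varepsilon)}\to0$ as $\varepsilon\to0$. Since $\chi_\varepsilon g\to g$ and $\chi_\varepsilon h\to h$ in $L^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We recall the classical result for compact manifolds.

\medskip
\noindent\textbf{The Hodge theorem} (see \cite[Chapter IV]{W}). \emph{Let $F$ be a Hermitian holomorphic vector bundle on a compact Hermitian manifold $(Y,\sigma)$ of dimension $n$. The space $\mathbb H$ of $\db$-harmonic $F$-valued $(n,1)$-forms is finite dimensional and isomorphic to $H^1(Y,K_Y\otimes F)$. There is a compact linear operator $R:L^2_{n,1}(Y,F)\to L^2_{n,0}(Y,F)$, namely Green's operator followed by $\db^{\,*}$, such that $\db Rg=g$ whenever $\db g=0$ and $g\perp\mathbb H$.}

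\medskip
\noindent Take $Y$ and $F$ as in Sections 2 and 3, and let $\sigma$ be the sum of $\pi^*\omega_{FS}$ and any Hermitian metric on $Y$. Then $\omega\le\sigma$ on $M$, so Lemma \ref{norms} applies with $\kappa=1$. By \eqref{one}, the map $f\mapsto\tilde f$ is bounded from $Z^{p,1}_{(2)}(M)$ to $L^2_{n,1}(Y,F)$. Hence the subspace
\[
\mathcal H:=\{f\in Z^{p,1}_{(2)}(M):\ \tilde f\perp\mathbb H\}
\]
is closed, and its codimension is at most $\dim\mathbb H<\infty$.

Let $f\in\mathcal H$. By Lemma \ref{remove}, $\db\tilde f=0$ on $Y$, and so $\db R\tilde f=\tilde f$. Let $u$ be the $(p,0)$-form on $M$ with $\tilde u=R\tilde f$. Then $\db u=f$ on $M$, and by \eqref{zero}
\[
\int_M|u|^2_\omega\,dV_\omega=\int_Y|R\tilde f|^2_\sigma\,dV_\sigma
\le\|R\|^2\int_M|f|^2_\omega\,dV_\omega .
\]
This proves Theorem \ref{main}.\qed

\medskip
\noindent\textbf{Remarks:} i) The solution operator $f\mapsto u$ is compact, because $R$ is.

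\smallskip
\noindent ii) The space $\mathcal H$ consists of all the solvable data. Indeed, suppose that $f\in Z^{p,1}_{(2)}(M)$ equals $\db u$ with $u\in L^2_{p,0}(M)$. Lemmas \ref{norms} and \ref{remove} give $\tilde f=\db\tilde u$ on $Y$, whence $\tilde f\perp\mathbb H$. Thus $f\mapsto\tilde f$ induces an injection of the $L^2$-$\db$-cohomology group,
\[
H^{p,1}_{(2)}(\Reg X)\hookrightarrow H^1(Y,K_Y\otimes\Lambda^nT\otimes\Lambda^pT^*).
\]

\smallskip
\noindent iii) For $q\ge2$ the solution has positive antiholomorphic degree. Then \eqref{zero} becomes an inequality, in the wrong direction for returning to $M$. Like \cite{OV1}, we make no claim in those degrees.

\section{Proof of Theorem \ref{affine}}

\noindent Now $M\subset\mathbb C^N=\{Z_0\ne0\}\subset\CP^N$, and $\omega$ is the Euclidean metric on $M$. Repeat the proof of Lemma \ref{nash} with $G:=\CP^N\times\mathrm{Gr}(n,\mathbb C^N)$, taking for $S$ the tautological bundle of the Grassmannian with the metric induced from $\mathbb C^N$. This gives $Y$, $D$, $\pi$ and a Hermitian bundle $T$ extending $(TM,\omega)$. Section 3 and Lemma \ref{remove} apply to these objects unchanged.

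Choose a Hermitian metric $\sigma\ge\pi^*\omega_{FS}$ on $Y$. On $\mathbb C^N$ the eigenvalues of $\omega_{FS}$ relative to the Euclidean metric are at least $(1+\|z\|^2)^{-2}$. So we may take $\kappa=(1+\|z\|^2)^2$ in Lemma \ref{norms}. With $\varphi:=\psi+2\log(1+\|z\|^2)$ we obtain
\begin{align}
|\tilde u|^2_\sigma\,e^{-\varphi}dV_\sigma&=|u|^2_E\,(1+\|z\|^2)^{-2}e^{-\psi}dV_E,\label{wzero}\\
|\tilde f|^2_\sigma\,e^{-\varphi}dV_\sigma&\le|f|^2_E\,e^{-\psi}dV_E.\label{wone}
\end{align}

We next interpret $e^{-\varphi}$ as a singular metric on a line bundle over $Y$. Fix an integer $k\ge A+2$ and put $L:=\pi^*\mathcal O(k)$. Trivialize $L$ over $M$ by $Z_0^k$, and give this section the squared length $e^{-\varphi}$. On $Y_i:=\pi^{-1}\{Z_i\ne0\}$ the frame $Z_i^k$ then has squared length $e^{-\varphi_i}$, where
\[
\varphi_i=\varphi-k\log|Z_i/Z_0|^2\le B+k\log\bigl(\|Z\|^2/|Z_i|^2\bigr)
\quad\text{on }Y_i\setminus D .
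\]
Thus $\varphi_i$ is plurisubharmonic on $Y_i\setminus D$ and bounded above near each point of $Y_i$. It therefore extends to a plurisubharmonic function on $Y_i$. In particular, the weighted $L^2$ norm locally dominates the ordinary one.

In place of the Hodge theorem we use three classical facts, where $\phi\not\equiv-\infty$ denotes a plurisubharmonic function on a ball in $\mathbb C^n$.

\smallskip
\noindent a) On the ball, every $\db$-closed $(n,q)$-form in $L^2(e^{-\phi})$, $q\ge1$, is $\db$ of a form in $L^2(e^{-\phi})$ \cite[Theorem 4.4.2]{Ho}.

\smallskip
\noindent b) The germs of holomorphic functions $a$ with $|a|^2e^{-\phi}$ locally integrable form a coherent ideal sheaf (\cite{N}; see \cite[Proposition 5.7]{D2}).

\smallskip
\noindent c) A coherent sheaf on a compact complex manifold has finite dimensional cohomology \cite{CS}.

\smallskip
\noindent We combine them in the usual way (compare the proof of \cite[Theorem 5.11]{D2}). Let $\mathcal L^q$ be the sheaf on $Y$ of $F\otimes L$-valued $(n,q)$-forms $g$ such that $g$ and $\db g$ are locally square-integrable for the singular metric. These sheaves are fine. Apply a) and b) to the components in local holomorphic frames of $F\otimes L$. They show that $(\mathcal L^\bullet,\db)$ is a resolution of a coherent sheaf. By c), the range $\mathcal R$ of
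\[
\db:\mathcal L^0(Y)\longrightarrow\mathcal Z:=\{g\in\mathcal L^1(Y):\ \db g=0\}
\]
has finite codimension. This is a bounded operator between Hilbert spaces, when $\mathcal Z$ has the weighted norm and $\mathcal L^0(Y)$ the weighted graph norm. By the open mapping theorem, $\mathcal R$ is closed, and there is a constant $C$ such that each $g\in\mathcal R$ equals $\db v$ with $\|v\|^2\le C\|g\|^2$.

By \eqref{wone} and Lemma \ref{remove}, the map $f\mapsto\tilde f\otimes Z_0^k$ sends $Z^{p,1}_\psi$ into $\mathcal Z$ and has norm at most one. Let $\mathcal H$ be the inverse image of $\mathcal R$. It is closed and of finite codimension. For $f\in\mathcal H$ choose $v$ as above with $\db v=\tilde f\otimes Z_0^k$, and write $v=\tilde u\otimes Z_0^k$ on $M$. Then $\db u=f$, and \eqref{wzero} gives the required estimate.\qed

\end{document}
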